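\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\lng}{\mathrm{lng}}

\title[Irreducibility modulo the radical]
{Irreducibility of the polynomial representation of DAHA modulo its radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
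\maketitle
{\small\tableofcontents}

{\bf Basic notations.}

1) $R\subset\R^n$ is an irreducible reduced root system, labeled as in \cite{Bo}. The number $\nu_\al=(\al,\al)/2$ is $1$ for short roots and $\nu$ for long ones. In the simply-laced case all roots are short and $\nu=1$.
\smallskip

2) $\widetilde R=\{[\al,j]\mid j\in\nu_\al\Z\}$ has simple roots $\al_0,\dots,\al_n$. We read $[\al,j]$ as the function $(\al,p)+j$ of $p\in\R^n$. The fundamental alcove is $\mathfrak C$. For a lattice $Q\subset B\subset P$, $\widehat W=W\ltimes B$, and $\Pi$ is its subgroup of elements of length zero.
\smallskip

3) $q\in\C^*$ is \emph{not a root of unity}; $u=t_{\lng}$ and $v=t_{\sht}$ are arbitrary in $\C^*$. We set $t^\al=\prod t_i^{m_i}$ for $\al=\sum_{i>0} m_i\al_i$, and $\N=\{1,2,\dots\}$.
\smallskip

4) $\HH$ is the DAHA of \cite{C3}. Its polynomial representation $\V=\C[X_b,\,b\in B]$ is the ring of functions on $\mathbb T=\mathrm{Hom}(B,\C^*)$, and $X_{[\al,j]}=q^jX_\al$. We write $\delta_x$ for the evaluation at $x\in\mathbb T$. The point $x_0=q^{-\rho_k}$ satisfies $X_\al(x_0)=t^{-\al}$. The radical of the evaluation pairing is $Rad$.

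\setcounter{section}{-1}
\section{Introduction}

This paper is about the irreducibility of $\V/Rad$. The Main Theorem of \cite[Section 12]{C3} lists the parameters at which $\V$ can be reducible \emph{under the hypothesis} $Rad=\{0\}$. The case of an arbitrary radical is left there as a problem. We remove this hypothesis.
\medskip

{\bf Main results.}
Main Theorem \ref{GEO} holds for all $t$. It says that $\V/Rad$ is irreducible exactly when a certain variety is maximal in an explicit finite family. Main Theorem \ref{MAIN} turns this into conditions on $q,t$, which involve the following monomials:
\begin{equation}\label{table}
\begin{array}{c|l|l}
R&\text{first kind}&\text{second kind}\\ \hline
B_n&u^r,\ \ 1\le r<n&u^rv,\ \ 0\le 2r\le n-2\\
C_n&uv^{2r},\ \ 0\le 2r\le n-2&v^r,\ \ 1\le r<n\\
F_4&u,\ u^2,\ u^3v^2&v,\ v^2,\ uv^3\\
G_2&u&v
\end{array}
\end{equation}
We call $t$ \emph{exceptional of the first kind} if a monomial of the first kind equals $q^{-j}$ with $j\in\N$, $\nu\nmid j$. We call it \emph{exceptional of the second kind} if a monomial of the second kind equals $\zeta q^{-j}$ with $j\in\N$, $\zeta^\nu=1\ne\zeta$. These two cases imply, respectively, that
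$$
(T_1):\ q\in\langle u,v^\nu,q^\nu\rangle,\qquad
(T_2):\ e^{2\pi \imath/\nu}\in\langle u,v,q\rangle ,
$$
where $\langle\cdot\rangle$ is the generated subgroup of $\C^*$. If $\nu>1$ and both $(T_1)$ and $(T_2)$ hold, we call $t$ \emph{two-sided}.

We prove that $\V/Rad$ is irreducible for every non-exceptional $t$. In particular, \emph{it is always irreducible in types $A,D,E$}. For exceptional $t$ that are not two-sided we give necessary and sufficient conditions. For exceptional two-sided $t$ we prove reducibility when $u$ and $v$ are both negative rational powers of $q$ up to roots of unity.

The explicit classification falls short in one place: exceptional two-sided $t$ for which only one of these two exponents is negative. For a given $q$ this is a countable set. There Main Theorem \ref{GEO} decides the question by a finite computation, but we have not tabulated the answer.
\medskip

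{\bf Two counterexamples.}
It is suggested in \cite[Section 12]{C3} that a reducible $\V/Rad$ always has a $Y$-semisimple quotient. This fails for $B_3$. Also, \cite[Theorem 5.1]{C2}, quoted in \cite{C3}, asserts that a finite dimensional $\V/Rad$ is irreducible if $q$ is not a root of unity. This fails for $B_2$ at a two-sided $t$. See Section \ref{EX}.
\medskip

{\bf Earlier work and methods.}
Etingof \cite{E1} found the reducibility points of the polynomial representation of the degenerate DAHA by means of the Borel--de Siebenthal algorithm. In \cite{E2} he computed the supports of the spherical irreducible modules of rational Cherednik algebras. Section \ref{CYC} combines these two papers. It settles the parameters that can be matched with those of a degenerate DAHA, and the ideas there are largely his. The other parameters have no degenerate counterpart and need the separate argument of Section \ref{NONCYC}. For composition series in type $A$ see \cite{K1,En}. For generic points of the singular divisors in type $C^\vee C_n$ see \cite{K2}.

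Modules generated by evaluation functionals are standard in the theory of Galois orders \cite{Ha,We}. The passage from Demazure operators to Steinberg varieties follows \cite{CG,Sa}. To separate $u$ from $v$ we work in characteristic $\nu$, with the representation used for affine Hecke algebras by Antor \cite{An}, who extended Kato's exotic construction \cite{Ka}.

\section{Chains of chambers}

\subsection{The dual module}
The image of $\HH$ in $\mathrm{End}(\V)$ is generated by the $X_b$, the group $\Pi$, and
$$
D_i=t_i^{1/2}T_i-t_i=\frac{t_iX_{\al_i}-1}{X_{\al_i}-1}\,(s_i-1),\qquad 0\le i\le n.
$$
The evaluation pairing satisfies $\{1,f\}=f(x_0)$ and $\{Hf,g\}=\{f,H^\phi g\}$. Here $\phi$ is the anti-involution exchanging $X_b$ and $Y_b^{-1}$; see \cite[Section 11]{C3}. Hence $f\mapsto\{f,\cdot\}$ identifies $\V/Rad$ with the right module
$$
\mathcal M=\delta_{x_0}\HH\subset\V^*.
$$
Submodules correspond to submodules, and $Y_b$ corresponds to $X_b^{-1}$.

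\subsection{Words}
Let
$$
\Phi=\{\al\in R\mid t^\al\in q^{\nu_\al\Z}\},\qquad
\Sigma=\{\al\in R\mid t^\al/t_\al\in q^{\nu_\al\Z}\}.
$$
Fix a homomorphism $\lambda:\C^*\to\R$ with $\lambda(q)=1$. Put $\ka_\al=\lambda(t_\al)$. The linear form $\ka(\al)=\lambda(t^\al)$ is determined by the pair $\ka=(\ka_{\lng},\ka_{\sht})$. Set
\begin{equation}\label{walls}
\ell_\ga(p)=(\ga,p)+\ka(\ga),\qquad
m_\be(p)=(\be,p)+\ka(\be)-\ka_\be
\end{equation}
for $\ga\in\Phi$, $\be\in\Sigma$. These are exactly the affine roots $\tilde\al$ for which $X_{\tilde\al}(x_0)$ equals $1$ and $t_\al^{-1}$, respectively. The constant term of such a function is its \emph{level}.

The zero hyperplanes of these functions cut $\R^n$ into finitely many \emph{chambers}. Let $A$ be the chamber containing $\ep\rho$ for small $\ep>0$, and $K_w$ the chamber containing $w^{-1}\mathfrak C$. The reflections in the $\ell_\ga$ generate a finite group $W_0$, which fixes $x_0$ and permutes the chambers. A chamber is \emph{reduced} if no $\ell_\ga$ separates it from $A$. We identify every chamber with its reduced $W_0$-conjugate.

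Let $S=\C[\mathrm{Lie}\,\mathbb T]$ and $\partial_\ga=\ga^{-1}(s_\ga-1)$. Take a reduced chamber $K$, one of its walls, and the chamber $K^*$ across that wall. Put $\chi=\be$ if some $m_\be$ is positive on $K$ and negative on $K^*$, and $\chi=1$ otherwise. We define a \emph{move} and its operator $\psi$ on $S$:

(a) if the wall is not of the form $\ell_\ga=0$, go to $K^*$, with $\psi=\chi$;

(b) if the wall is $\ell_\ga=0$, stay at $K$, with $\psi=\chi\partial_\ga$.

\noindent A \emph{word} is a sequence of moves. Let $J(K,K')$ be the graded ideal of $S$ spanned by the polynomials
\begin{equation}\label{word}
f_0\,\psi_1f_1\,\psi_2\cdots\psi_rf_r,\qquad f_i\in S,
\end{equation}
evaluated from right to left, over all words from $K$ to $K'$. We write $K\to K'$ if $J(K,K')=S$. Concatenation of words shows that this relation is transitive.

\begin{lemma}\label{WORDS}
(i) The functional $\delta_{w'x_0}$ lies in $\delta_{wx_0}\HH$ if and only if $K_w\to\sigma K_{w'}$ for some $\sigma\in\widehat W$ fixing $x_0$.

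(ii) $\V/Rad$ is irreducible if and only if $A\to K$ implies $K\to A$.
\end{lemma}
\emph{Proof.} For $f\in\V$ let $f_w(h)=f(w(x_0e^h))$, a power series in $h\in\mathrm{Lie}\,\mathbb T$. It suffices to use $w$ with $K_w$ reduced. The affine root $\tilde\be=w^{-1}\al_i$ is a wall of $w^{-1}\mathfrak C$, and
\begin{equation}\label{local}
(D_if)_w=\frac{t_\be X_{\tilde\be}(x_0)e^\be-1}{X_{\tilde\be}(x_0)e^\be-1}\,(f_{s_iw}-f_w).
\end{equation}
If $\tilde\be$ is not among the $\ell_\ga$, the fraction is an invertible series times $\be$ when $\tilde\be=m_\be$, and is invertible otherwise. If $\tilde\be=\ell_\be$, then $f_{s_iw}=s_\be f_w$, and the right-hand side is an invertible series times $\chi\partial_\be f_w$. Also $(\pi f)_w=f_{\pi^{-1}w}$ for $\pi\in\Pi$.

By induction, $\delta_{wx_0}\HH$ is spanned by the functionals
$$
f\mapsto(f_0\psi_1\cdots\psi_r\,f_r\,f_{w'})(0)
$$
for the words from $K_w$ to $K_{w'}$. Each of them involves only finitely many Taylor coefficients, so the inserted factors may equally be taken to be power series, elements of $S$, or Laurent polynomials. Such a functional is a generalized $X$-eigenvector of weight $w'x_0$. One of them is nonzero exactly when $K_w\to K_{w'}$. A nonzero $X$-stable space of them contains $\delta_{w'x_0}$. This proves (i).

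Every nonzero submodule of $\mathcal M$ contains some $\delta_{wx_0}$. So $\mathcal M$ is irreducible if and only if $A\to K$ implies $K\to\sigma A$ for some $\sigma$ fixing $x_0$. Such a $\sigma$ preserves the relation $\to$ and has finite order, because $q$ is not a root of unity. Hence $A\to\sigma A$ gives $\sigma A\to\sigma^2A\to\dots\to A$. This proves (ii).\qed

\section{A geometric criterion}

\subsection{The varieties $C_K$}
Let $G$ be the simply connected group with root system $R$ over an algebraically closed field. The characteristic is $\nu$ if $\nu>1$, and $0$ otherwise. Let $\mathbf T$ be a maximal torus and $g_\ga(c)$ the root subgroups. The short root spaces generate an ideal $\mathfrak g_s\subset\mathfrak g$. The nonzero weights of the $G$-modules $\mathfrak g_s$ and $\mathfrak g/\mathfrak g_s$ are the short and the long roots, respectively, each with multiplicity one; see \cite{An}. We denote the root vectors of $\mathfrak g_s\oplus\mathfrak g/\mathfrak g_s$ by $e_\be$.

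Suppose that $\ga,\ga'\in\Phi$ and that a root $i\ga+j\ga'$ with $i,j>0$ is not in $\Phi$. Then $\ga,\ga'$ are short and $i\ga+j\ga'$ is long, so the corresponding commutator constant is divisible by $\nu$. Therefore $\mathbf T$ and the $g_\ga(c)$, $\ga\in\Phi$, generate a reductive group $G_0$ with root system $\Phi$ and Weyl group $W_0$.

Let $U$ be the span of the following vectors:

-- the $e_\be$ for $\be\in\Sigma$;

-- the zero weight space of $\mathfrak g_s$, if $v\in q^\Z$;

-- the zero weight space of $\mathfrak g/\mathfrak g_s$, if $u\in q^{\nu\Z}$.

\noindent
We attach to $e_\be$ the function $m_\be$, and to these two zero weight spaces the constants $-\ka_{\sht}$ and $-\ka_{\lng}$. The element $g_\ga(c)$ shifts weights by multiples $r\ga$ within each summand. In $\mathfrak g/\mathfrak g_s$ we have $\nu\mid r$ when $\ga$ is short. So $U$ is $G_0$-stable, and such a shift adds $r\ell_\ga$ to the attached function.

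Let $U_p\subset U$ be spanned by the weight vectors whose function is positive at $p$. It is stable under $g_\ga(c)$ whenever $\ell_\ga(p)\ge0$. Write $U_K=U_p$ for $p\in K$. Then
$$
C_K=G_0\,U_K
$$
is a closed irreducible subvariety of $U$, and $C_{wK}=C_K$ for $w\in W_0$. All of this makes sense for the given $\Phi,\Sigma,U$ with \emph{any} $\ka\in\R^2$ in \eqref{walls}.

\subsection{The criterion}
\begin{maintheorem}\label{GEO}
For any $\ka$, one has $K\to K'$ if and only if $C_K\subset C_{K'}$. Hence $\V/Rad$ is irreducible if and only if $C_A$ is maximal among the varieties $C_K$.
\end{maintheorem}
\emph{Proof.} Let $K,K'$ be reduced. Let $B_0\subset G_0$ be the Borel subgroup whose roots are the $\ga$ with $\ell_\ga>0$ on $A$. Consider the proper map
$$
\mathrm{pr}:\ Z=\{(z,gB_0)\in U_K\times G_0/B_0\mid z\in gU_{K'}\}\longrightarrow U_K .
$$
We use $\mathbf T$-equivariant Chow groups with complex coefficients \cite{EG}. The Chow ring of $U_K$ is $S$. We claim that $J(K,K')$ is the image of $\mathrm{pr}_*$.

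Take a word $K=K_0,\dots,K_r=K'$, and let $K_i^*$ be the chamber across the wall used in the $i$-th move. Let $BS$ be the Bott--Samelson variety of sequences $g_0B_0=B_0,\,g_1B_0,\dots,g_rB_0$ such that:

-- $g_iB_0=g_{i-1}B_0$ for a move (a);

-- $g_i\in g_{i-1}P_\ga$ for a move (b), where $P_\ga$ is the minimal parabolic subgroup.

\noindent
On $U_K\times BS$ impose successively the conditions
$$
z\in g_{i-1}(U_{K_{i-1}}\cap U_{K_i^*}).
$$
For a move (b) this intersection is $P_\ga$-stable. So in both cases the condition implies $z\in g_iU_{K_i}$. Given the earlier conditions, it is automatic if $\chi=1$. If $\chi=\be$, it is the vanishing of a section of the line bundle of weight $\be$ at $g_{i-1}B_0$.

Intersect with these divisors, cap with the characteristic class $f_i$ at each $g_iB_0$, and push forward to $Z$. The pushforward along a $P_\ga/B_0$-bundle is $\pm\partial_\ga$ \cite{De}. So $\mathrm{pr}_*$ sends the resulting class to \eqref{word}, up to sign. Thus $J(K,K')$ lies in the image.

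Conversely, $Z$ is paved by the affine spaces $Z_w$, $w\in W_0$. Here $Z_w$ is the vector bundle over $B_0wB_0/B_0$ with fiber $U_K\cap U_{wK'}$ at $w$. Draw a generic segment from $K$ to $wK'$ and fold it into the reduced chambers. The moves (b) of this word form a reduced decomposition of $w$. The segment crosses each hyperplane at most once. So over the $\mathbf T$-fixed point of the open $B_0$-orbit in $BS$, our equations are distinct coordinates on $U_K$, and they cut out $U_K\cap U_{wK'}$. The class of this word with all $f_i=1$ is therefore $[\overline{Z}_w]$ plus a class supported on $\bigcup_{w'<w}Z_{w'}$. Such classes generate the Chow group of $Z$ over $S$. The claim follows.

If $\mathrm{pr}$ is not onto, all classes in the image of $\mathrm{pr}_*$ have positive degree. If it is onto, some $\overline Z_w$ dominates $U_K$, with generic fiber of some dimension $d$. Cap $[\overline Z_w]$ with the $d$-th power of an ample class of $G_0/B_0$. The pushforward is a positive integer. So $J(K,K')=S$ if and only if $\mathrm{pr}$ is onto, that is, $U_K\subset C_{K'}$. The last statement follows from Lemma \ref{WORDS}.\qed
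\smallskip

{\bf Comment.} The proof shows that $J(K,K')$ is spanned by the polynomials \eqref{word} for $|W_0|$ explicit words. Only the part of degree zero matters. So for a given $t$ the criterion is a finite computation.

\subsection{Changing $\ka$}
\begin{lemma}\label{CONE}
There is a nonempty open cone of $\ka'\in\R^2$ such that replacing $\ka$ by $\ka'$ changes neither $U_A$ nor the set of maximal $C_K$. For any finite set of pairs $a,b\ge0$, one may also require that $a\ka'_{\lng}+b\ka'_{\sht}<0$ exactly when $a\ka_{\lng}+b\ka_{\sht}<0$.
\end{lemma}
\emph{Proof.} Take $\ka'=r(\ka+\ep)$, where $r>0$ and both components of $\ep$ are small and positive. The last requirement holds. After a translation of $\R^n$, the space $U_p$ is given by the inequalities $(\be,p)>\ka_\be$. So the factor $r$ is irrelevant.

Adding $\ep$ can only shrink $U_p$. For small $\ep$, each of the finitely many old subspaces $U_K$ still occurs. So the maximal $C_K$ do not change.

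The space $U_A$ is spanned by the vectors of positive level and the $e_\be$ of level zero with $\be>0$. Adding $\ep$ does not lower the level for $\be>0$, and lowers it slightly for all other weights. So $U_A$ does not change.\qed

\section{Cyclic parameters}\label{CYC}

\subsection{Passing to the degenerate DAHA}
We attach the following data to the two kinds:
\begin{equation}\label{kinds}
(R^*,y_1,y_2,\hat q)=
\begin{cases}(R,\ u,\ v^\nu,\ q^\nu)&\text{for the first kind},\\
(R^\vee,\ v,\ u,\ q)&\text{for the second kind}.\end{cases}
\end{equation}
Let $\Gamma_1$ and $\Gamma_2$ be the groups $\langle y_1,y_2,\hat q\rangle/\hat q^{\,\Z}$ for the two kinds. For a monomial $z$ in $y_1,y_2$, let $m\ge1$ be least with $z^m\in\hat q^{\,\Z}$. We put $\ord(z)=m$ if this $m$ exists and $z^m\in\hat q^{-\N}$. Otherwise $\ord(z)=\infty$.

We call $t$ \emph{cyclic of the first kind} if $(T_2)$ fails and $\Gamma_1$ has cyclic torsion. We call it \emph{cyclic of the second kind} if $(T_1)$ fails and $\Gamma_2$ has cyclic torsion. In the simply-laced case every $t$ counts as cyclic of the first kind, with the single parameter $y_2=t$.

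Let $t$ be cyclic. Embed the corresponding group $\Gamma_i$ in $\R/\Z$, and lift the images of $y_1,y_2$ to real numbers $k_1,k_2$. Put $\ka'=(\nu k_1,k_2)$ for the first kind and $\ka'=(k_2,k_1)$ for the second. An open cone meets every coset of a lattice, so we may choose the lifts with $\ka'$ as in Lemma \ref{CONE}.

Attach $k_1$ to the long and $k_2$ to the short roots of $R^*$. The degenerate DAHA with these parameters acts on $\C[H]$, where $H=\mathrm{Hom}(P(R^*),\C^*)$; see \cite{C1,Op}. For $a\in H$, let $I_a$ be the largest submodule of $\C[H]$ whose elements vanish at $a$.

\begin{proposition}\label{TRANS}
$\V/Rad$ is irreducible if and only if $\C[H]/I_1$ is.
\end{proposition}
\emph{Proof.} The degenerate DAHA is generated by the Dunkl--Cherednik operators $\mathcal D$ and the group $W\ltimes P(R^*)$. The evaluation at $1\in H$ is invariant under this group. The right module induced from the trivial character of this group is the algebra of polynomials $F$ in $\mathcal D$. On it, $s_i-1$ acts by
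$$
\frac{\al_i^\vee+k_{\al_i}}{\al_i^\vee}\,(s_i-1),\qquad 0\le i\le n,
$$
where the $\al_i^\vee$ are the simple affine coroots of $R^*$. The map
$$
f\mapsto\bigl(F\mapsto(F(\mathcal D)f)(1)\bigr)
$$
is a homomorphism from $\C[H]$ to the dual of this module. Its kernel is $I_1$, and it sends $1$ to the evaluation at $-\rho_k$.

So Lemma \ref{WORDS} and its proof apply to $\C[H]/I_1$. In \eqref{local}, one replaces $X_{\tilde\be}(x_0)e^\be-1$ by the affine coroot expanded at $-\rho_k$. The roles of the $\ell_\ga$ and $m_\be$ are played by the affine coroots whose value at $-\rho_k$ is $0$ and $-k_\al$, respectively.

If $(T_2)$ fails, a monomial $z$ in $u,v$ lies in $q^\Z$ exactly when $z^\nu\in q^{\nu\Z}$. If $(T_1)$ fails, a monomial in $u,v^\nu$ lies in $q^{\nu\Z}$ exactly when it lies in $q^\Z$. So the conditions defining $\Phi$ and $\Sigma$ are relations in $\Gamma_i$, that is, integrality conditions on $k_1,k_2$. It follows that those affine coroots are positive multiples of the functions \eqref{walls} for the same $\Phi,\Sigma$ and for $\ka'$. Now apply Main Theorem \ref{GEO} and Lemma \ref{CONE}.\qed

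\subsection{Borel--de Siebenthal subsystems}
For a subsystem $L\subset R^*$ let $P_L(q_1,q_2)$ be its Poincar\'e polynomial, with $q_1$ attached to the long roots. A line $a_1z_1+a_2z_2=b$ is \emph{positive} if $a_1,a_2\ge0$ and $b>0$. Let $\ZZ(L)$ be the multiset of positive lines through $c=-(k_1,k_2)$ on which $P_L(e^{2\pi\imath z_1},e^{2\pi\imath z_2})$ vanishes, counted with the order of vanishing. If $L$ is parabolic in $L'$, then $P_L$ divides $P_{L'}$, so $\ZZ(L)\subset\ZZ(L')$. We use two results of Etingof.

(E1) Let $R_a=\{\al\in R^*\mid e^\al(a)=1\}$. The completion of $\C[H]$ at $a$ is the completed polynomial representation of the rational Cherednik algebra of $R_a$ with parameter $c$, compatibly with the actions \cite[Section 3]{E1}.

(E2) For a root system $L'$, the irreducible quotient of this rational polynomial representation is supported on the union of the subspaces $L^\perp$, over the parabolic $L\subset L'$ with $\ZZ(L)=\ZZ(L')$ \cite[Theorems 3.1, 4.1]{E2}. For reducible $L'$ one takes products.

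A \emph{Borel--de Siebenthal subsystem} is one obtained, up to $W$, by deleting a node of the extended Dynkin diagram.

\begin{proposition}\label{BDS}
Let $t$ be cyclic. Then $\V/Rad$ is reducible if and only if there are a parabolic subsystem $L\subset R^*$ and a Borel--de Siebenthal subsystem $L'\supset L$ such that $\ZZ(L)=\ZZ(R^*)\ne\ZZ(L')$.
\end{proposition}
\emph{Proof.} Let $H_L$ be the subtorus with Lie algebra $L^\perp$, and let $Z_a$ be the zero set of $I_a$. By (E1), $I_a$ consists of the $f$ whose $W$-translates all lie in the maximal proper submodule of the completion at $a$. That submodule is an ideal and contains a power of its radical. So (E2) gives
$$
Z_a=W\cdot\bigcup_L aH_L,\qquad L\text{ parabolic in }R_a,\quad \ZZ(L)=\ZZ(R_a).
$$
Every proper submodule is an ideal, hence is contained in some $I_a$. Also $I_a\subset I_b$ exactly when $b\in Z_a$. Thus $\C[H]/I_1$ is reducible if and only if $1\notin Z_a$ for some $a\in Z_1$.

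Let $a\in H_L$ with $\ZZ(L)=\ZZ(R^*)$. Then $L$ is parabolic in $R_a$, so $\ZZ(R^*)\subset\ZZ(R_a)$. If equality holds, then $1\in aH_L\subset Z_a$. Conversely, if $1\in Z_a$, then $a\in H_{L_1}$ for a parabolic $L_1\subset R_a$ with $\ZZ(L_1)=\ZZ(R_a)$. This $L_1$ is parabolic in $R^*$ too, and equality follows.

It remains to compare the $R_a$ with the $L'$. Every $R_a$ is parabolic in some Borel--de Siebenthal subsystem. Conversely, $L'=R_a$ for some $a$. If $L\subset R_a$ is parabolic in $R^*$, then $a$ lies in $H_L$ up to a central element, which does not affect $R_a$.\qed

\section{Non-cyclic parameters}\label{NONCYC}
In this section $\nu>1$.

\subsection{Primitive roots}
Let $\ga>0$, and write $t^\ga=u^av^b$ as a formal monomial. We call $\ga$ \emph{primitive} if $\gcd(\nu a/\nu_\ga,\,b)=1$.

\begin{lemma}\label{PRIM}
If $\Phi$ contains a primitive root, then $t$ is cyclic. In particular, $t$ is not two-sided.
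\end{lemma}
\emph{Proof.} Let $\varphi_1:\Gamma_1\to\Gamma_2$ be the natural map, and let $\varphi_2:\Gamma_2\to\Gamma_1$ be $z\mapsto z^\nu$. Both compositions are the $\nu$-th power map. Condition $(T_i)$ says that $\varphi_i$ has a nontrivial kernel, which then has order $\nu$.

A primitive $\ga\in\Phi$ gives a relation with coprime exponents between the two generators of each $\Gamma_i$. So both groups are cyclic. If $\ga$ is short, then $\nu\nmid b$, so $\varphi_1$ is onto. If $\ga$ is long, then $\nu\nmid a$, so $\varphi_2$ is onto. Suppose that the surjective map has a nontrivial kernel. This kernel is the whole $\nu$-torsion of a cyclic group, hence also the kernel of the composition. So the other map is injective.\qed
\smallskip

\emph{For the rest of this section, $\Phi$ contains no primitive roots.}

\subsection{The stabilizer of $e$}
Let $e=\sum_{i=1}^ne_{\al_i}\in U$.

\begin{lemma}\label{STAB}
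No nontrivial unipotent element of $G_0$ fixes $e$.
\end{lemma}
\emph{Proof.} Let $ge=e$, and let $g=bwb'$ be its Bruhat decomposition in $G$. Then $wb'e=b^{-1}e$ forces $w\al_i>0$ for all $i>0$, so $w=1$. Hence $g=\prod g_\ga(c_\ga)$, over the positive $\ga\in\Phi$.

Suppose that $c_\ga=0$ for all $\ga$ of height less than $j$, and let $\be$ have height $j+1$. In the cases used below, the coefficient of $e_\be$ in $ge$ gives the equation
\begin{equation}\label{lin}
\sum\pm\,c_{\be-\al_i}=0 ,
\end{equation}
summed over the simple $\al_i$ of the same length as $\be$ with $\be-\al_i\in\Phi$.
\smallskip

\emph{Type $G_2$.} All positive roots are primitive, so $\Phi$ is empty.
\smallskip

\emph{Types $B_n,C_n$.} The positive roots in $\Phi$ have the form $\ep_i-\ep_j$, or $\ep_i+\ep_j$ with $i\neq j$ and $i+j$ even. Let $r$ be least such that some $c_{\ep_i-\ep_{i+r}}\ne0$. The roots $\be=\ep_i-\ep_{i+r+1}$ show that these coefficients, for all $i$, agree up to sign. The coefficient of $e_{\ep_{n-r}}$ (type $B$) is $\pm c_{\ep_{n-r}-\ep_n}$. The coefficient of $e_{2\ep_{n-r}}$ (type $C$) is its square, up to sign. The roots $\ep_i+\ep_j$ contribute to none of these coefficients. So all $c_{\ep_i-\ep_j}$ vanish.

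Next, take the remaining roots of least height, say those with $i+j=2m$. Equation \eqref{lin} for $\be=\ep_{m-l}+\ep_{m+l-1}$, with $l=1,2,\dots$, gives successively $c_{\ep_{m-l}+\ep_{m+l}}=0$.
\smallskip

\emph{Type $F_4$.} The coefficient of $e_{0122}$ is $\pm c_{0011}^2$, so $c_{0011}=0$. The other non-primitive roots are in the first row below:
$$
\begin{array}{c|ccccccccc}
\ga&1100&0111&1120&1111&1122&1221&1231&1242&1342\\
\be&1110&0121&1220&1121&1222&1231&1232&1342&2342
\end{array}
$$
Equation \eqref{lin} for each $\be$ involves the $c_\ga$ above it, and otherwise only earlier ones. So all $c_\ga$ vanish.\qed

\subsection{Counting dimensions}
\begin{proposition}\label{DIM}
(i) If $t$ is not exceptional, then $C_A$ is maximal.

(ii) If $t$ is exceptional and $\ka_{\lng},\ka_{\sht}<0$, then $C_A$ is not maximal.
\end{proposition}
\emph{Proof.} By Lemma \ref{CONE} we may take $\ka$ generic. Then $\ka(\ga)\ne0$ for all roots, and the only weight vectors of level zero in $U$ are the $e_{\al_i}$. So $U=U_A\oplus U_-$, where $U_-$ is spanned by the vectors of negative level. Let $U_-^+\subset U_-$ be the span of the $e_\be\in U_-$ with $\be>0$.

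Let $G_-\subset G_0$ be generated by the $g_\ga(c)$ with $\ka(\ga)<0$. It is the unipotent radical of the Borel subgroup opposite to $B_0$. Let $G_-^+$ be its subgroup generated by those with $\ga>0$. Then $G_-$ preserves $e+U_-$, and $G_-^+$ preserves $e+U_-^+$.
\smallskip

\emph{Step 1.} Let $\mathrm{ex}(t)$ be the number of entries of \eqref{table} that make $t$ exceptional. We claim that
\begin{equation}\label{count}
\dim U_-^+-\dim G_-^+=\mathrm{ex}(t).
\end{equation}
Put $[z]_d=1$ if $z\in q^{-d\N}$, and $[z]_d=0$ otherwise. The left-hand side is
$$
\sum_{\al>0}\bigl([t^\al/t_\al]_{\nu_\al}-[t^\al]_{\nu_\al}\bigr).
$$
Cancel equal terms. What remains is $[z]_1-[z]_\nu$ for each monomial $z$ of the first kind, $[z^\nu]_\nu-[z]_1$ for each $z$ of the second kind, and $-[t^\ga]_{\nu_\ga}$ for the following roots $\ga$:

-- for $G_2$, the two dominant roots;

-- for $F_4$, the roots $1121$, $1232$, $1222$, $2342$;

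-- for $B_n$ and $C_n$, the roots proportional to $\ep_i$ with $2(n-i)\ge n-1$, and one root $\ep_i+\ep_j$ for each odd value of $2n-i-j\ge n-1$.

\noindent
For $B_n,C_n$ the cancellation uses the number $\mu_r$ of pairs $i<j$ with $2n-i-j=r$. The difference $\mu_{r+1}-\mu_r$ is $1$ for even $r\le n-2$, is $-1$ for odd $r$ with $n-1\le r\le 2n-3$, and is $0$ otherwise.

All the listed $\ga$ are primitive, so their terms vanish. The other terms add up to $\mathrm{ex}(t)$.
\smallskip

\emph{Step 2.} Consider $G_0\times_{B_0}U_A\to C_A$ on the open subset $G_-\times U_A$. For $g\in G_-$, the vector $g^{-1}e\in e+U_-$ lies in $U_A$ only if it equals $e$. By Lemma \ref{STAB}, $(1,e)$ is an isolated point of its fiber. Hence
\begin{equation}\label{dimA}
\dim C_A=\dim U_A+\dim G_- .
\end{equation}

\emph{Step 3.} Let $\mathrm{ex}(t)=0$. The orbit $G_-^+e$ is closed, since the group is unipotent. By Lemma \ref{STAB} and \eqref{count} it has dimension $\dim U_-^+$. So $G_-^+e=e+U_-^+$.

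Suppose that $C_A\subset C_K$ with $K$ reduced, and take $z\in C_K\cap(e+U_-)$. Since $G_0=\bigcup_wG_-wB_0$, some $z'\in G_-z$ lies in $U_{wK}$ for some $w\in W_0$. As $z'\in e+U_-$, every $e_{\al_i}$ lies in $U_{wK}$. So $wK$ is contained in the dominant cone of $R$. There, a weight vector of negative level can have a positive function only if its weight is a positive root. Hence $z'\in e+U_-^+$, and $z\in G_-e$.

So the fiber through $e$ of the projection $C_K\to U/U_-$ is $G_-e$. Therefore $\dim C_K\le\dim U_A+\dim G_-$. By \eqref{dimA}, $C_K=C_A$. This proves (i).
\smallskip

\emph{Step 4.} In case (ii) we have $U_-=U_-^+$ and $G_-=G_-^+$. So \eqref{count} and \eqref{dimA} give
$$
\dim C_A=\dim U-\mathrm{ex}(t)<\dim U.
$$
At the point $p$ with $(\al,p)=-\ka(\al)$ for all $\al$, each function attached to $U$ equals $-\ka_{\lng}$ or $-\ka_{\sht}$, which are positive. So $C_K=U$ for a chamber $K$ near $p$.\qed

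\section{Irreducibility of $\V/Rad$}

\subsection{Main Theorem}
We write $n\bmod m$ for the remainder in $\{0,\dots,m-1\}$.

\begin{maintheorem}\label{MAIN}
Assume that $q$ is not a root of unity. No condition is imposed on $Rad$.

(i) If $t$ is not exceptional, then $\V/Rad$ is irreducible. This covers all $t$ for simply-laced $R$.

(ii) Let $t$ be exceptional and not two-sided. It is then exceptional of exactly one kind, which determines $R^*,y_1,y_2$ by \eqref{kinds}. The module $\V/Rad$ is reducible if and only if the following holds.
\begin{itemize}
\item[$R^*=B_n$:] Let $2g=\ord(y_1)$ and $\A=\{0\le j<n\mid\ord(y_1^jy_2)=2\}$. Either $\A=\emptyset$, or
$$g<n-1-\max\A\quad\text{and}\quad g<(n\bmod 2g).$$
\item[$R^*=C_n$:] Let $m=\ord(y_2)$ and $\A=\{0\le j<n\mid\ord(y_1y_2^j)=2\}$. Then
$$\min\A+\max\A\le n-2,\quad\text{and}\quad \min\A<(n\bmod m)\ \text{ if }\ m<\infty.$$
\item[$R^*=F_4$:] $\ord(y_2)\ne3$, and $\ord(z)\ne2$ for $z=y_1y_2^2,\ y_1^2y_2^2,\ y_1^3y_2^3$.
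\item[$R^*=G_2$:] $\ord(y_2)\ne2$ and $\ord(y_1y_2)\ne3$.
\end{itemize}

(iii) Let $t$ be exceptional and two-sided. If each of $u,v$ has a positive power in $q^{-\N}$, then $\V/Rad$ is reducible.
\end{maintheorem}

\emph{Proof.} We first show that for cyclic $t$, reducibility is equivalent to $t$ being exceptional of the same kind and satisfying the condition in (ii). We apply Proposition \ref{BDS}.

Put $[j]_z=1+z+\dots+z^{j-1}$. By the choice of $k_1,k_2$, the factor $1+q_1^aq_2^b$ vanishes on a positive line through $c$ exactly when $\ord(y_1^ay_2^b)=2$. The factors $[j]_z$ translate in the same way. In terms of $R^*$, the monomials \eqref{table} of the relevant kind are
$$
y_1^r\ (B_n),\qquad y_1y_2^r\ (C_n),\qquad y_1,\ y_1^2,\ y_1^3y_2\ (F_4),\qquad y_1\ (G_2).
$$
A cyclic $t$ is exceptional of this kind exactly when one of them has $\ord=\nu$. The formulas for the Poincar\'e polynomials used below are Macdonald's; see \cite[Section 2]{E2}.
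\smallskip

\emph{Simply-laced case.} The Poincar\'e polynomial of any reflection subgroup divides $P_R$, by Chevalley's theorem. So $\ZZ(L)\subset\ZZ(L')\subset\ZZ(R)$, and $\V/Rad$ is irreducible.
\smallskip

\emph{Types $B_n,C_n$.} We have
$$
P_{B_n}=\prod_{j=1}^n[j]_{q_1}\prod_{j=0}^{n-1}(1+q_1^jq_2),
$$
and $P_{C_n}$ is obtained by exchanging $q_1$ and $q_2$. The proper Borel--de Siebenthal subsystems are $L'=D_p\times B_{n-p}$ and $L'=C_p\times C_{n-p}$. A parabolic $L\subset R^*$ inside $L'$ is conjugate to a subsystem of $L_p=A_{p-1}\times B_{n-p}$, respectively $L_p=A_{p-1}\times C_{n-p}$. For $C_n$ one may first have to exchange the two factors of $L'$. So we may take $L=L_p$.

Put $m=\ord(y_1)$ for $B_n$ and $m=\ord(y_2)$ for $C_n$. Then $\ZZ(L_p)=\ZZ(R^*)$ exactly when
$$
\A\subset[0,n-p),\qquad\text{and}\quad (p\bmod m)\le(n\bmod m)\ \text{ if }\ m<\infty .
$$
The second condition restates $\lfloor p/m\rfloor+\lfloor(n-p)/m\rfloor=\lfloor n/m\rfloor$. Next,
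$$
\frac{P_{L'}}{P_{L_p}}=\prod_{j=1}^{p-1}(1+q_1^j)\quad(B_n),\qquad
\frac{P_{L'}}{P_{L_p}}=\prod_{j=0}^{p-1}(1+q_1q_2^j)\quad(C_n).
$$
So $\ZZ(L')\ne\ZZ(L_p)$ means $m=2g$ with $g<p$ for $B_n$, and means $\A\neq\emptyset$ with $\min\A<p$ for $C_n$.

If $\A=\emptyset$ in type $B_n$, take $p=n$. If $m=\infty$ in type $C_n$, take $p=\min\A+1$. In the remaining cases, $j\in\A$ and $j+m<n$ imply $j+m\in\A$. Hence $p<n-\max\A\le m$, so $(p\bmod m)=p$. It is then best to take the least allowed $p$, which is $g+1$ or $\min\A+1$. This gives the stated conditions.
\smallskip

\emph{Type $G_2$.} Here $P_{G_2}=(1+q_1)(1+q_2)[3]_{q_1q_2}$ is divisible by $P_{A_1\times A_1}$. So $L'$ is the long $A_2$, and we may take $L$ to be the long $A_1$. The quotients $P_{L'}/P_L=[3]_{q_1}$ and $P_{G_2}/P_L=(1+q_2)[3]_{q_1q_2}$ give the claim.
\smallskip

\emph{Type $F_4$.} The polynomial of $A_2\times A_2$ divides $P_{F_4}$, and that of $A_3\times A_1$ divides $P_{B_4}$. A parabolic $L$ inside $B_4$ or $A_3\times A_1$ contains no short $A_2$, so $P_L$ divides $P_{B_3}$. Thus these subsystems reduce to the pair $B_3\subset B_4$, for which
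\begin{align*}
P_{B_4}/P_{B_3}&=(1+q_1)(1+q_1^2)(1+q_1^3q_2),\\
P_{F_4}/P_{B_3}&=[3]_{q_2}(1+q_1q_2^2)(1+q_1^2q_2^2)(1+q_1^3q_2^3).
\end{align*}
This is the stated condition.

Similarly, the last subsystem reduces to the pair $C_3\subset C_3\times A_1$. It requires $\ord(y_1)=2$, and that
$$
P_{F_4}/P_{C_3}=[3]_{q_1}(1+q_1^2q_2)(1+q_1^2q_2^2)(1+q_1^3q_2^3)
$$
vanish on no positive line through $c$. Let $\ord(y_1)=2$. If $\ord(y_2)=3$, then $\ord(y_1^3y_2^3)=2$. If $\ord(y_1y_2^2)=2$, then $y_1^3y_2^3$ or $y_1^2y_2$ has $\ord=2$. So this pair gives no new cases.
\smallskip

\emph{Claim (i).} For cyclic $t$ it has just been proved. Otherwise $\Phi$ has no primitive roots, by Lemma \ref{PRIM}. Apply Proposition \ref{DIM}(i) and Main Theorem \ref{GEO}.
\smallskip

\emph{Claim (ii).} It suffices to reduce to cyclic $t$. Let $\Gamma$ be the group $\Gamma_i$ of the relevant kind. It does not contain $(\Z/\nu)^2$, since otherwise both $(T_1)$ and $(T_2)$ would hold.

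Suppose that $\Gamma\supset(\Z/l)^2$ for a prime $l\ne\nu$. Then $l$ divides $a$ and $b$ in every relation $y_1^ay_2^b\in\hat q^{\,\Z}$. Since $t$ is exceptional, this forces $R^*=B_n$, and $l$ is odd. The relations defining $\Phi,\Sigma,U,\A$ then have $|b|\le2$, so only those with $b=0$ can hold. Multiply the parameter underlying $y_2$ by a generic element of $\ker\lambda$. This changes none of $\Phi,\Sigma,U,\ka,\A,g$, and makes $t$ cyclic. By Main Theorem \ref{GEO}, it does not affect irreducibility.
\smallskip

\emph{Claim (iii).} By Lemma \ref{PRIM}, $\Phi$ has no primitive roots. Also $\ka_{\lng},\ka_{\sht}<0$. Apply Proposition \ref{DIM}(ii) and Main Theorem \ref{GEO}.\qed
\smallskip

{\bf Comment.} (i) For $Rad=\{0\}$ this recovers the lists in the Main Theorem of \cite[Section 12]{C3}, with one correction. Part (iii) there allows the exponent $j=0$ in the relations of the second kind. It must be excluded: for $C_3$ with $v^2=-1$ and generic $u$, the parameter $t$ is not exceptional.

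(ii) Suppose that all relations $u^av^b\in q^\Z$ are powers of a single one, $u^av^b=q^j$. Then $(T_1)$ forces $\nu\nmid j$, while $(T_2)$ forces $\nu\mid j$. So for two-sided $t$, both $u$ and $v$ are rational powers of $q$ up to roots of unity. The parameters not covered by Main Theorem \ref{MAIN} therefore form the countable set described in the Introduction.

\subsection{Examples}\label{EX}
We use the coordinates $b_i=(\ep_i,p)$.
\smallskip

{\bf A reducible finite dimensional $\V/Rad$.}
Let $R=B_2$, $u=q^{-s}$ with $s>0$ odd, and $v=-q^k$ with $k\in\Z$. This $t$ is exceptional and two-sided. Here $\Phi=\emptyset$, so $C_K=U_K$. The functions $m_\be$ are
\begin{gather*}
b_1-b_2,\qquad b_2,\qquad b_1-s,\qquad b_1+b_2+2k,\\
2s-b_1+b_2,\qquad -2k-b_2,\qquad s-2k-b_1,\qquad 2s-2k-b_1-b_2 .
\end{gather*}
For $k<0$, the chambers $K$ with $A\to K$ lie in the bounded region $0<b_2<-2k$, $0<b_1-b_2<2s$. So \emph{$\V/Rad$ is finite dimensional, and it is reducible} by Main Theorem \ref{MAIN}(iii).

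This can be checked directly for $B=Q$, $u=q^{-1}$, $v=-q^{-1}$. In the coordinates $X_{\ep_1},X_{\ep_2}$ we have $x_0=(-q^2,-q)$. By \eqref{local}, $\mathcal M$ contains $\delta_x$ for $x=s_1s_0x_0=(-q,-1)$. The reflections $s_0,s_2$ fix $x$, with $X_{\al_0}(x)=X_{\al_2}(x)=-1$, and $X_{\al_1}(x)=u^{-1}$. So $\delta_xD_i=0$ for all $i$, and $\C\delta_x$ is a proper submodule of $\mathcal M$.

The proof of \cite[Theorem 5.1]{C2} uses the $\tau_-$-invariance of $Rad$. This is obtained there by dividing by the series $\sum_{b\in B} q^{(b,b)/2+(b,\rho_k)}$. In our example this series has the factor $\sum_m(-1)^mq^{m^2-m}=0$.

For $k\ge0$, the only function that can become positive while those positive on $A$ stay positive is $b_1-s$. If $2k<s$, this is prevented by $s-2k-b_1>0$. If $s\le2k<2s$, it is prevented by $2s-2k-b_1-b_2>0$. If $k\ge s$, nothing prevents it. So $\V/Rad$ is irreducible exactly for $0\le k<s$. Thus both answers occur in the set not covered by Main Theorem \ref{MAIN}.
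\smallskip

{\bf A reducible $\V/Rad$ without semisimple quotients.}
Let $R=B_3$, $u=q^{-1}$, and let $v$ be generic. Then $\V/Rad$ is reducible by Main Theorem \ref{MAIN}(ii), with $g=1$ and $\A=\emptyset$. Here $\Phi=\{\pm\ga\}$ for $\ga=\ep_1-\ep_3$, and $\ell_\ga=b_1-b_3-2$. The functions $m_\be$ are
$$
b_1-b_2,\quad b_2-b_3,\quad b_3,\quad 2-b_1+b_2,\quad 2-b_2+b_3,\quad b_2-1,\quad b_1-2 .
$$
Let $K$ be the chamber containing $(2.1,\,0.7,\,0.5)$. It is separated from $A$ only by the wall $b_1=2$, and it has the wall $\ell_\ga=0$. Since $\partial_\ga(\ep_1)$ is a nonzero constant, $K\to A$. Clearly $A\to K$.

Take an alcove of $K$ adjacent to the wall $\ell_\ga=0$. By Lemma \ref{WORDS}, it gives a point $x$ such that $\delta_x$ generates $\mathcal M$, and $X_{\al_i}(x)=1$ for a long $\al_i$. Then
$$
\delta_xD_i\,\bigl(X_b-X_b(x)\bigr)=(1-u)\,(b,\al_i^\vee)\,X_b(x)\,\delta_x .
$$
The image of $\delta_x$ in any nonzero quotient of $\mathcal M$ is nonzero. So this Jordan block survives in every such quotient. Hence \emph{no nonzero quotient of $\V/Rad$ is $Y$-semisimple}.

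\begin{thebibliography}{CG}
\bibitem[An]{An} J.~Antor, \emph{Geometric realizations of affine Hecke algebras with unequal parameters}, arXiv:2505.02942.
\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Ch.~4--6, Hermann, 1968.
\bibitem[C1]{C1} I.~Cherednik, \emph{Double affine Hecke algebras}, LMS Lecture Note Series 319, 2005.
\bibitem[C2]{C2} I.~Cherednik, \emph{Irreducibility of perfect representations of double affine Hecke algebras}, arXiv:math/0406317.
\bibitem[C3]{C3} I.~Cherednik, \emph{Non-semisimple Macdonald polynomials}, arXiv:0709.1742.
\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[De]{De} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'ENS 7 (1974).
\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
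\bibitem[En]{En} N.~Enomoto, \emph{Composition factors of polynomial representation of DAHA and $q$-decomposition numbers}, J. Math. Kyoto Univ. 49 (2009).
\bibitem[E1]{E1} P.~Etingof, \emph{Reducibility of the polynomial representation of the degenerate double affine Hecke algebra}, arXiv:0706.4308.
\bibitem[E2]{E2} P.~Etingof, \emph{Supports of irreducible spherical representations of rational Cherednik algebras of finite Coxeter groups}, Adv. Math. 229 (2012); arXiv:0911.3208.
\bibitem[Ha]{Ha} J.~Hartwig, \emph{Principal Galois orders and Gelfand--Zeitlin modules}, arXiv:1710.04186.
\bibitem[K1]{K1} M.~Kasatani, \emph{Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$}, arXiv:math/0501272.
\bibitem[K2]{K2} M.~Kasatani, \emph{The polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$ for specialized parameters}, arXiv:0807.2714.
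\bibitem[Ka]{Ka} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. 148 (2009).
\bibitem[Op]{Op} E.~Opdam, \emph{Lecture notes on Dunkl operators for real and complex reflection groups}, MSJ Memoirs 8, 2000.
\bibitem[Sa]{Sa} J.~Sauter, \emph{Generalized quiver Hecke algebras}, arXiv:1306.3892.
\bibitem[We]{We} B.~Webster, \emph{Gelfand--Tsetlin modules in the Coulomb context}, arXiv:1904.05415.
\end{thebibliography}
\end{document}
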